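\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}^+}
\newcommand{\Rpo}{\mathbb{R}^+_{\geq 0}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\Ho}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Si}{\underline{\kappa}}
\newcommand{\qb}{\bar{\mathfrak{q}}}
\newcommand{\Phib}{\overline{\Phi}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\Lloc}{L^1_{loc}}

\begin{document}

\title[A short proof of the smoothness of CBI semigroups]{A short proof of the smoothness of continuous state branching with immigration semigroups}
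\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chazal, Loeffen and Patie on the regularity of the semigroups and heat kernels of continuous state branching processes with immigration. Taylor's formula in time, applied in a convolution algebra, shows that the kernel is a holomorphic family of measures. The forward equation, divided by the branching mechanism, is then a Volterra equation which yields the regularity in the terminal variable. No estimate on the derivatives of eigenmeasures is needed, and the kernel is shown to be regular at all positive times, not only after a waiting time. We also correct two assertions of the original statement which fail for unbounded functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the regularity of the solution, and of the fundamental solution, of the Cauchy problem $\partial_t u=\mathbf{A}u$, $u_0=f$, on the half-line, where
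\begin{align*}
\mathbf{A}f(x)={}&\sigma^2xf''(x)+(b-mx)f'(x)+\int_0^\infty\big(f(x+r)-f(x)\big)\mu(dr)\\
&+x\int_0^\infty\big(f(x+r)-f(x)-rf'(x)\big)\Pi(dr).
\end{align*}
This operator generates a continuous state branching process with immigration (CBI), see Kawazu and Watanabe \cite{KW} and Li \cite{Li}. It degenerates at the origin and it need not have a diffusion part.

Three kinds of methods have been applied to this question. Fourier inversion gives differentiable densities on the whole real line, under conditions which force them to vanish at the origin, see Filipovi\'c et al.~\cite{FMS} and Friesen et al.~\cite{FJKR}. Pathwise arguments give the strong Feller property, see Li and Ma \cite{LM} and \cite[Section 10]{Li}, and densities with Besov regularity, see Friesen et al.~\cite{FJR}. The third method is spectral. Starting from an eigenvalue expansion of Ogura \cite{Og}, Chazal, Loeffen and Patie \cite[Theorem 1.1]{CLP} obtained the regularity of the kernel in all three variables, allowing for a singularity at the origin. Their proof is the only one that we know. It treats in turn the invariant density, building on a theorem of Wolfe \cite{Wo}, and the eigenmeasures. It then bounds the derivatives of the $n$-th eigenmeasure, with explicit dependence on $n$, in order to differentiate the expansion. The expansion is available only after a time $T_0$.

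We work instead with the kernel itself, through the identity
\begin{equation}\label{eq:key}
y\,P_t(x,dy)=\big(\kappa*P_t(x,\cdot)+W*\partial_tP_t(x,\cdot)\big)(y)\,dy,
\end{equation}
where $W$ and $\kappa$ are the explicit functions defined in \eqref{eq:kappa} below. Convolution with $W$ gains one derivative in $y$, so \eqref{eq:key} exchanges derivatives in $t$ for derivatives in $y$. Derivatives in $t$ cost nothing, because Taylor's formula shows that the kernel is holomorphic in $t$ as a measure. One induction therefore replaces the study of the invariant density, the study of the eigenmeasures and the bounds on their derivatives.

We now describe the setting of \cite{CLP}. Let $\Rp=(0,\infty)$, $\Rpo=[0,\infty)$ and $e_\lambda(x)=e^{-\lambda x}$. The branching and immigration mechanisms are
\[
\psi(u)=\sigma^2u^2+mu+\int_0^\infty(e^{-ur}-1+ur)\Pi(dr),\qquad
\phi(u)=bu+\int_0^\infty(1-e^{-ur})\mu(dr),
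\]
where $\sigma,b\geq0$, and $\Pi,\mu$ are positive measures which integrate $r\wedge r^2$ and $1\wedge r$ respectively. We write $(\psi,\phi)\in\Ne\times\Be$ if $m>0$, both functions are holomorphic near $0$, and Grey's condition $\int^\infty du/\psi(u)<\infty$ holds. The CBI$(\psi,\phi)$ semigroup $P$ is the conservative Feller semigroup on $\Rpo$ given by
\begin{equation}\label{eq:KW}
P_te_\lambda(x)=\exp\Big(-xv_t(\lambda)-\int_0^t\phi(v_s(\lambda))ds\Big),
\end{equation}
where $\partial_tv_t=-\psi(v_t)$ and $v_0(\lambda)=\lambda$, see \cite{KW}. For $\lambda>0$, put
\[
F(\lambda)=\int_\lambda^\infty\frac{du}{\psi(u)},\qquad A(\lambda)=e^{-mF(\lambda)},\qquad \Phi(\lambda)=\int_0^\lambda\frac{\phi(u)}{\psi(u)}du,
\]
and $\Phib=\Phi(\infty)$. Let $B$ be the inverse of $A$, and $G_x(z)=e^{-xB(z)+\Phi(B(z))}$. The functions $\phi(u)/\psi(u)$ and $m/\psi(u)-1/u$ are holomorphic near $0$. Hence so are $\Phi$ and $A$, with $A(0)=0$ and $A'(0)>0$, and therefore so are $B$ and $G_x$. Let $R_A$ and $R_\phi$ be the radii of convergence at $0$ of $A$ and $\phi$. Let $R_0\in(0,1]$ be the smaller of those of $B$ and $G_0$,\footnote{This is also the largest radius that serves for all $G_x$, $x\geq 0$. If they are all holomorphic in a disc, then $G_x'/G_x=G_0'/G_0-xB'$ has only simple poles there, with integer residues for every $x\geq0$. So $B'$ has no pole.} and set
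\[
T_0=-\frac{\ln R_0}{m},\qquad R=R_A\wedge R_\phi .
\]
For $t>T_0$, let $\mathcal{D}_t$ be the space of Borel functions $f$ on $\Rpo$ such that $|f(y)|\leq Ce^{\lambda y}$ a.e.\ for some $C$ and some $\lambda$ with
\begin{equation}\label{eq:Dt}
\lambda<R\quad\text{and}\quad 2-A(-\lambda)<e^{m(t-T_0)}.
\end{equation}
This is the condition written $\lambda<\bar\lambda_t$ in \cite{CLP}. The spaces $B_b$, $C_b$ and $C_0$ consist of the functions on $\Rpo$ that are bounded Borel, bounded continuous, and continuous and vanishing at infinity. We write $\Lambda\subset C_0$ for the span of $(e_\lambda)_{\lambda>0}$, and $\Lloc$ for the space of functions integrable on every interval $(0,K)$.

The scale function $W$ and the function $\kappa$ are defined by
\begin{equation}\label{eq:kappa}
\int_0^\infty e^{-uy}W(y)dy=\frac1{\psi(u)},\qquad \kappa(y)=bW'(y)+\int_0^yW'(y-r)\mub(r)dr,
\end{equation}
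where $\mub(r)=\mu(r,\infty)$. Regularity is measured by two indices in $\{0,1,\dots,\infty\}$. The first is
\[
\Si=\max\big(0,\lceil\liminf\nolimits_{y\downarrow0}\kappa(y)\rceil-1\big).
\]
The second is $\qb=\sup\{j\geq1;\ \kappa,W\in C^j(\Rp)\}$ if $\kappa\in C^1(\Rp)$ and $\kappa'\in\Lloc$, and $\qb=0$ otherwise. A function of $(t,x,y)$ is of class $C^{\infty^2,j}$ if all its partial derivatives of order at most $j$ in $y$, and of any order in $(t,x)$, exist and are jointly continuous.

\begin{thm}\label{thm:main}
Let $P$ be the CBI$(\psi,\phi)$ semigroup, with $(\psi,\phi)\in\Ne\times\Be$.
\begin{enumerate}[\rm(1)]
\item If $f\in B_b$, in particular if $f\in\Lambda$, then $(z,x)\mapsto P_zf(x)$ extends holomorphically to $\{\Re z>T_0\}\times\C$. If $t>T_0$ and $f\in\mathcal{D}_t$, it extends holomorphically to $\{\Re z>t'\}\times\C$ for some $t'<t$, and in particular $P_tf\in C^\infty(\Rpo)$.
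\item Let $t>0$. Then $P_tf\in C_b\cap C^\infty(\Rpo)$ for $f\in B_b$, so that $P$ is strong Feller, and $P_tf\in C_0\cap C^\infty(\Rpo)$ for $f\in C_0$.
\item For $t>0$ and $x\geq0$,
\begin{equation}\label{eq:dec}
P_t(x,dy)=e^{-\Phib}G_x(e^{-mt})\delta_0(dy)+p_t(x,y)dy,
\end{equation}
with $p_t(x,y)=0$ for $y\leq0$. The kernel is absolutely continuous if and only if $\Phib=\infty$, and this is the case when $\Si\geq1$. Moreover,
\begin{enumerate}[\rm a)]
\item if $\Si\geq1$, then $p\in C^{\infty^2,\Si-1}(\Rp\times\Rpo\times\R)$;
\item in all cases, $p\in C^{\infty^2,\Si+\qb}(\Rp\times\Rpo\times\Rp)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:compare}
In \cite[Theorem 1.1]{CLP}, parts (2) and (3) are stated for $t>T_0$, smoothness of $P_tf$ is obtained for $f\in\mathcal{D}_t\cup\Lambda$, and b) assumes that $\kappa$ is bounded near $0$ when $\Si=0$. Theorem \ref{thm:main} contains every assertion made there, with the following correction. Read literally, that statement says that for all $f\in\mathcal{D}_t$ the function $P_tf$ is bounded and $z\mapsto P_zf$ is holomorphic on the whole half-plane $\Re z>T_0$. We prove both claims for bounded $f$. For unbounded $f\in\mathcal{D}_t$ both can fail, as the example in Section \ref{sec:ex} shows.
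\end{remark}

The spectral expansion of \cite{Og,CLP}, with its termwise derivatives, comes out as a consequence. Write $G_x(z)=\sum_{n\geq0}\mathcal{L}_n(x)z^n$ for $|z|<R_0$.

\begin{cor}\label{cor:spec}
There are signed measures $\V_n(dy)=e^{-\Phib}\delta_0(dy)+\nu_n(y)dy$, with Laplace transforms $e^{-\Phi}A^n$, such that for $t>T_0$ and $f\in\mathcal{D}_t\cup B_b$,
\[
P_tf(x)=\sum_{n\geq0}e^{-mnt}\mathcal{L}_n(x)\V_nf,\qquad p_t(x,y)=\sum_{n\geq0}e^{-mnt}\mathcal{L}_n(x)\nu_n(y).
\]
Both series may be differentiated term by term any number of times in $(t,x)$, and the second one up to $\Si+\qb$ times in $y>0$, with locally uniform convergence.
\end{cor}

Several ingredients of the proof come from earlier work. The form \eqref{eq:lt} of the Laplace transform and the measure with transform $F$ go back to Ogura \cite{Og}. Liu, Ren and Yang \cite{LRY} identify this measure as $W(y)dy/y$ and expand the quasi-stationary laws in its convolution powers. The function $\kappa$ is due to Keller-Ressel and Mijatovi\'c \cite{KM}. Without its last term, \eqref{eq:key} is the classical equation of an infinitely divisible law on the half-line \cite{SvH}. The authors of \cite{CLP} use that equation for the invariant law and a similar one, with kernel $W$, for the eigenmeasures. Identity \eqref{eq:key} is a time-dependent version of the two, and the idea of gaining derivatives from such equations is theirs. So is the bound $2-A(\lambda)$ in Lemma \ref{lem:a}. Part (2) is a direct consequence of the well-known compound Poisson structure of the branching kernel. Our contribution is the expansion \eqref{eq:taylor} and its combination with \eqref{eq:key}.

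Section \ref{sec:pre} contains three preliminary lemmas. Part (3) of the theorem is proved in Section \ref{sec:kernel}, the other parts and the corollary in Section \ref{sec:semigroup}, and Section \ref{sec:ex} gives the example. No result of \cite{CLP} is used.

\section{Preliminary results}\label{sec:pre}

\subsection{Notation}
Functions on $\Rp$ are extended by $0$ to $(-\infty,0]$ and identified with the measures of which they are densities. For $\lambda\in\R$, let $M_\lambda$ be the space of complex measures $\rho$ on $\Rpo$ with
\[
\|\rho\|_\lambda=\int e^{-\lambda y}|\rho|(dy)<\infty .
\]
It is a Banach algebra under convolution, with unit $\delta_0$ and exponential denoted by $\exp_*$. A measure $\rho\in M_\lambda$ is determined by its Laplace transform $\widehat\rho(u)$ for large $u$. We have $\rho(\{0\})=\widehat\rho(\infty)$, and $y\rho(dy)$ has transform $-\widehat\rho\,'$.

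For an integer $j\geq0$, let $E^j=\Lloc\cap C^j(\Rp)$, with the topology of convergence in $L^1(0,K)$ and in $C^j[K^{-1},K]$ for all $K>1$. If $U\subset\C^2$ is open and $X$ is a Banach or Fr\'echet space, $\Ho(U,X)$ denotes the space of holomorphic maps $U\to X$, with locally uniform convergence. Differentiation acts continuously on $\Ho(U,X)$, and a continuous linear map $X\to Y$ sends $\Ho(U,X)$ continuously into $\Ho(U,Y)$. For an interval $I$, an element of $\Ho(U,C^j(I))$ is a function of class $C^{\infty^2,j}$ on $U\times I$.

\subsection{The scale function}
By Grey's condition $\psi(u)/u$ is unbounded, so the L\'evy process with exponent $\psi$ has unbounded variation. We use the following standard facts, see \cite[Chapters III and VII]{Be} and \cite[Sections 2 and 3]{KKR}.
\begin{itemize}
\item $W$ is continuous on $\R$ with $W(0)=0$. On $\Rp$ it is positive, increasing, log-concave and of class $C^1$.
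\item $W$ is subadditive, being the renewal function of the killed subordinator with exponent $\psi(u)/u$.
\end{itemize}
In particular $W'\in\Lloc$.

\begin{lemma}\label{lem:W}
The function $y\kappa(y)$ is continuous on $\R$. On $\Rp$ we have $\widehat\kappa=\phi/\psi$, and $w(y)=W(y)/y$ satisfies $\widehat w=F$.
\end{lemma}

\begin{proof}
The transforms follow from $\widehat{W'}(u)=u/\psi(u)$, from $b+\widehat{\mub}(u)=\phi(u)/u$ and from $\widehat w(\lambda)=\int_\lambda^\infty\widehat W(u)du$. Since $W'/W$ is non-increasing and $W(y)\leq W(r)+W(y-r)$,
\[
W(y)=\int_0^yW'(r)dr\geq\frac{W'(y)}{W(y)}\int_0^yW(r)dr\geq\frac{yW'(y)}2 .
\]
Hence $yW'(y)$ is continuous on $\R$. Also $y\mub(y)\leq\int_0^y\mub(r)dr$ is locally bounded. Now
\[
y\kappa=b\,yW'+(yW')*\mub+W'*(y\mub),
\]
and the convolution of a locally bounded function with a function in $\Lloc$ is continuous on $\R$.
\end{proof}

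\subsection{Two lemmas on convolutions}

\begin{lemma}\label{lem:conv}
If $f\in C^{j+1}(\Rp)$ and $f'\in\Lloc$, then $u\mapsto f*u$ is continuous from $E^j$ to $E^{j+1}$.
\end{lemma}

\begin{proof}
The function $f*u$ is the primitive, vanishing at $0$, of $f(0^+)u+f'*u$. So it suffices to show that $u\mapsto f'*u$ is continuous on $E^j$. Continuity in $\Lloc$ is clear. Let $\theta$ be smooth, equal to $0$ on $(-\infty,\epsilon/2]$ and to $1$ on $[\epsilon,\infty)$. On $(2\epsilon,\infty)$,
\[
f'*u=(\theta f')*u+\big((1-\theta)f'\big)*(\theta u).
\]
Each term is the convolution of a function in $C^j(\R)$ with one in $\Lloc$, and the $j$ derivatives can be put on the former.
\end{proof}

The next lemma is obvious when $g$ is bounded near $0$. In general we use a cut-off, as in the interior regularity theory of differential equations.

\begin{lemma}\label{lem:volt}
Let $g\in\Lloc$ be such that $yg(y)$ is continuous on $\R$. Suppose that $q\in\Lloc$ and $h\in C(\Rp)$ satisfy $yq=g*q+h$ a.e. Then $q$ has a continuous version on $\Rp$. Its restriction to a compact interval $I\subset\Rp$ is the image of $(q,h)$ under a continuous linear map $\Lloc\times C(\Rp)\to C(I)$ that depends only on $g$ and $I$.
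\end{lemma}

\begin{proof}
Choose $0<\epsilon<K$ with $I\subset(\epsilon,K]$, and put $\chi(y)=(y-\epsilon)^+$ and $u=\chi q$. Multiplying the equation by $\chi(y)/y$ gives $u=Ju+h_1$ a.e.\ on $[\epsilon,K]$, where
\begin{align*}
Ju(y)&=\frac1y\int_\epsilon^yg(y-s)u(s)ds,\\
h_1(y)&=\frac{\chi(y)h(y)}{y}+\frac1y\int_0^y\big(\chi(y)-\chi(s)\big)g(y-s)q(s)ds .
\end{align*}
The kernel $(\chi(y)-\chi(s))g(y-s)$ is continuous off the diagonal. It is dominated by $|(y-s)g(y-s)|$, which tends to $0$ at the diagonal, so it is continuous everywhere. Hence $h_1\in C[\epsilon,K]$, and $h_1$ depends linearly and continuously on $(q,h)$.

Give $L^1[\epsilon,K]$ and $C[\epsilon,K]$ their norms with the weight $e^{-\lambda y}$. On both spaces $J$ has norm at most $\epsilon^{-1}\int_0^Ke^{-\lambda r}|g(r)|dr$, which is less than $1$ for large $\lambda$. Thus $u=\sum_{n\geq0}J^nh_1$, and the series converges in $C[\epsilon,K]$. It remains to divide by $\chi$.
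\end{proof}

\section{Smoothness of the transition kernel}\label{sec:kernel}

The function $F$ is a decreasing real analytic bijection of $\Rp$ with $F'\neq0$, so $\bar v_t=F^{-1}(t)=B(e^{-mt})$ is real analytic in $t>0$. The equation for $v_t$ gives
\[
v_t(\lambda)=\bar v_{t+F(\lambda)},\qquad \int_0^t\phi(v_s(\lambda))ds=\Phi(\lambda)-\Phi(v_t(\lambda)).
\]
Therefore, for $\lambda>0$, \eqref{eq:KW} reads
\begin{equation}\label{eq:lt}
P_te_\lambda(x)=e^{-\Phi(\lambda)}H(t+F(\lambda),x),\qquad H(t,x)=e^{-x\bar v_t+\Phi(\bar v_t)}=G_x(e^{-mt}).
\end{equation}
Throughout this section we fix a finite integer $k$ with $0\leq k\leq\Si$, and we put $g=\kappa-k$ on $\Rp$. We shall study the $k$-th derivative in $y$ of the kernel, which satisfies \eqref{eq:key} with $g$ in place of $\kappa$.

\subsection{The kernel as a holomorphic family of measures}

\begin{lemma}\label{lem:rho}
There is a measure $\rho_k$, which belongs to $M_\lambda$ for every $\lambda>0$, such that $\widehat\rho_k(\lambda)=\lambda^ke^{-\Phi(\lambda)}$. The measure $\V=\rho_0$ is positive, and $\rho_k(\{0\})=0$ if $k\geq1$.
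\end{lemma}

\begin{proof}
By the definition of $\Si$, there is $\epsilon>0$ such that $g\geq0$ on $(0,\epsilon)$. For some $C>0$ we have
\[
\lambda^ke^{-\Phi(\lambda)}=C\exp\Big(-\int_0^\epsilon(1-e^{-\lambda r})\frac{g(r)}rdr\Big)\exp\Big(\int_\epsilon^\infty e^{-\lambda r}\frac{g(r)}rdr\Big),
\]
because both sides have logarithmic derivative $-\widehat g(\lambda)$. The first exponential is the transform of an infinitely divisible law on $\Rpo$. The second is the transform of $\exp_*(\mathbb{I}_{\{r\geq\epsilon\}}g(r)/r)\in M_\lambda$, which is positive if $k=0$. If $k\geq1$, then $\liminf_{r\downarrow0}g(r)>0$, so the product tends to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{prop}\label{prop:Q}
Let $t_0>0$. There are $\delta,\lambda_0>0$ and $Q\in\Ho(U,M_{\lambda_0})$, where $U=\{|t-t_0|<\delta\}\times\C$, such that
\begin{equation}\label{eq:Qhat}
\widehat Q_{t,x}(\lambda)=\lambda^ke^{-\Phi(\lambda)}H(t+F(\lambda),x),\qquad\lambda\geq\lambda_0 .
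\end{equation}
This family satisfies
\begin{equation}\label{eq:volt}
yQ=g*Q+W*\partial_tQ .
\end{equation}
\end{prop}

\begin{proof}
Choose $\delta<t_0/2$ such that $\bar v_t$ and $\Phi(\bar v_t)$ extend holomorphically to $|t-t_0|<2\delta$. By Cauchy's estimate, $|\partial_t^nH|\leq Cn!\,\delta^{-n}$ on each compact subset of $U$. Next choose $\lambda_0$ so large that $\|w\|_{\lambda_0}=F(\lambda_0)<\delta$. Then the series
\begin{equation}\label{eq:taylor}
Q_{t,x}=\rho_k*\sum_{n\geq0}\frac{\partial_t^nH(t,x)}{n!}\,w^{*n}
\end{equation}
converges in $\Ho(U,M_{\lambda_0})$. Since $\widehat w=F$, \eqref{eq:Qhat} is Taylor's formula. Differentiating \eqref{eq:Qhat} in $\lambda$, we obtain
\[
-\partial_\lambda\widehat Q=\Big(\frac{\phi(\lambda)}{\psi(\lambda)}-\frac k\lambda\Big)\widehat Q+\frac1{\psi(\lambda)}\,\partial_t\widehat Q,
\]
and this is the Laplace transform of \eqref{eq:volt}.
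\end{proof}

\subsection{Regularity of the solutions to \eqref{eq:volt}}

\begin{prop}\label{prop:reg}
Let $U\subset\C^2$ be open, let $\lambda>0$, and let $Q\in\Ho(U,M_\lambda)$ satisfy \eqref{eq:volt}. Then $Q=\alpha\delta_0+q$, where $\alpha\in\Ho(U,\C)$ and $q\in\Ho(U,E^j)$ for every finite $j\leq\qb$. The map $Q\mapsto q$ is continuous on the space of solutions.
\end{prop}

\begin{proof}
The right-hand side of \eqref{eq:volt} is absolutely continuous, so $Q$ is absolutely continuous on $\Rp$. Thus $Q=\alpha\delta_0+q$ with $\alpha=Q(\{0\})\in\Ho(U,\C)$ and $q\in\Ho(U,\Lloc)$, and
\begin{equation}\label{eq:q}
yq=g*q+h,\qquad h=W*\partial_tq+\alpha g+(\partial_t\alpha)W .
\end{equation}
By Lemma \ref{lem:W}, $yg(y)$ is continuous on $\R$, and so is $W$. Hence $h\in\Ho(U,C(\Rp))$, and Lemma \ref{lem:volt} gives $q\in\Ho(U,E^0)$.

Suppose that $q\in\Ho(U,E^j)$ for some $j<\qb$. Then $\partial_tq\in\Ho(U,E^j)$ as well. By the definition of $\qb$, Lemma \ref{lem:conv} applies to $f=g$ and to $f=W$. So $g*q+h\in\Ho(U,E^{j+1})$, and dividing by $y$ gives $q\in\Ho(U,E^{j+1})$. Every step is a continuous linear operation, which proves the last claim.
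\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3)}
Let $Q=\alpha\delta_0+q$ be the family of Proposition \ref{prop:Q}, and let $(t,x)\in U$ be real with $x\geq0$. By \eqref{eq:lt} and \eqref{eq:Qhat}, we have $\widehat Q_{t,x}(\lambda)=\lambda^kP_te_\lambda(x)$.

For $k=0$ this says that $P_t(x,\cdot)=Q_{t,x}$. Letting $\lambda\to\infty$ in \eqref{eq:Qhat} gives $\alpha=e^{-\Phib}H(t,x)$. This proves \eqref{eq:dec} with $p=q$, and the criterion for absolute continuity follows since $H>0$. By Proposition \ref{prop:reg}, $p$ is of class $C^{\infty^2,\qb}$ for $y>0$.

For $k\geq1$ we have $\alpha=0$ by Lemma \ref{lem:rho}, and $P_t(x,\cdot)$ is the $k$-fold primitive of $q$. Hence it has no atom, and
\[
p_t(x,y)=\int_0^y\frac{(y-r)^{k-1}}{(k-1)!}\,q_{t,x}(r)\,dr,\qquad y>0 .
\]
This operation maps $E^j$ continuously into $C^{k-1}(\R)$ and into $C^{k+j}(\Rp)$. By Proposition \ref{prop:reg}, $p$ is therefore holomorphic in $(t,x)\in U$ with values in these two spaces, for every finite $j\leq\qb$.

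The versions of $p$ obtained for different $t_0$ and $k$ are continuous in $y>0$, so they coincide. As $t_0>0$ and the finite integer $k\leq\Si$ are arbitrary, a) and b) follow. \qed

\begin{remark}
The proof shows that $p$ is real analytic in $(t,x)$. The condition $m>0$ and holomorphy at the origin have served only to define $G_x$ and to normalise $\Phi$. So part (3) holds as soon as $m\geq0$ and Grey's condition is satisfied, with $\Phi$ any primitive of $\phi/\psi$ and with $H(t,x)$ in place of $G_x(e^{-mt})$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}(1), (2) and Corollary \ref{cor:spec}}\label{sec:semigroup}

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let $t>0$. By \eqref{eq:KW} with $\phi=0$, the function $e^{-xv_t(\lambda)}$ is the transform of a probability measure for every $x\geq0$. So $v_t$ is a Bernstein function, with $v_t(0)=0$ and $v_t(\infty)=\bar v_t<\infty$. It follows that $v_t=\bar v_t-\widehat\ell_t$ for a positive measure $\ell_t$ of mass $\bar v_t$, and that
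\[
P_t(x,\cdot)=e^{-x\bar v_t}\,P_t(0,\cdot)*\exp_*(x\ell_t).
\]
The right-hand side is an entire function of $x$ with values in $M_0$. Hence $P_tf\in C^\infty(\Rpo)$ for all $f\in B_b$. The remaining claims hold because $P_t$ is a Markov operator which preserves $C_0$. \qed

\subsection{Proof of Theorem \ref{thm:main}(1)}
Let $a=\exp_*(-mw)$, an element of $M_\lambda$ for $\lambda>0$, so that $\widehat a=A$. We need two classical results.
\begin{itemize}
\item The Laplace transform of a positive measure is singular at its abscissa of convergence, when this is finite \cite[Chapter II, Theorem 5b]{Wi}.
\item For $\rho\in\C\delta_0\oplus L^1(\R)$, the spectral radius $\lim_n\|\rho^{*n}\|^{1/n}$ is the supremum of the modulus of the Fourier transform of $\rho$ \cite[Chapter 11]{Ru}.
\end{itemize}

\begin{lemma}\label{lem:a}
For $\lambda>-R$, the measures $a$ and $\V$ belong to $M_\lambda$. The spectral radius $r_\lambda=\lim_n\|a^{*n}\|_\lambda^{1/n}$ satisfies $1\leq r_\lambda\leq2-A(\lambda)$, and $r_0=1$.
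\end{lemma}

\begin{proof}
The exponential series shows that $a=\delta_0-\omega$ with $\omega$ absolutely continuous. In particular $r_\lambda\geq1$ whenever it is defined. Since $B(0)=0$ and $B'(0)>0$, we have, for $\lambda>0$ and as $t\to\infty$,
\[
\frac{\widehat\ell_t(\lambda)}{\bar v_t}=1-\frac{B(e^{-mt}A(\lambda))}{B(e^{-mt})}\longrightarrow1-A(\lambda)=\widehat\omega(\lambda).
\]
As $A(0)=0$, the continuity theorem shows that $\omega$ is a probability density. (It is the Yaglom limit, see \cite{La}.) Since $A$ is analytic on $(-R_A,\infty)$, the first result above gives $\omega\in M_\lambda$ for $\lambda>-R_A$, and then $r_\lambda\leq\|a\|_\lambda=2-A(\lambda)$.

On this interval $A'=\widehat{y\omega}>0$, so the only zero of $A$ there is the simple zero at the origin, where $\phi$ also vanishes. Thus $\Phi'=\phi A'/(mA)$ is analytic on $(-R,\infty)$, and the same result gives $\V\in M_\lambda$ for $\lambda>-R$.

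Finally, let $\Re u>0$. The function $\psi(u)/u=\sigma^2u+m+\int_0^\infty(1-e^{-ur})\Pi(r,\infty)dr$ has positive real part. By Fubini's theorem,
\[
\widehat w(u)=\int_1^\infty u\,\widehat W(su)\,ds=\int_1^\infty\frac{su}{\psi(su)}\,\frac{ds}s ,
\]
so $\Re\widehat w(u)\geq0$ and $|\widehat a(u)|\leq1$. By continuity this bound also holds for $\Re u=0$, and the second result above gives $r_0\leq1$.
\end{proof}

Fix $\lambda>-R$, and put $T(\lambda)=T_0+\frac1m\ln r_\lambda$ and $\V_n=\V*a^{*n}$. The function $G_x(z)=G_0(z)e^{-xB(z)}$ is holomorphic for $x\in\C$ and $|z|<R_0$. So for every $\varrho<R_0$, Cauchy's estimate gives $|\mathcal{L}_n(x)|\leq C\varrho^{-n}$, locally uniformly in $x\in\C$. It follows that
\begin{equation}\label{eq:spec}
\sum_{n\geq0}e^{-mnz}\mathcal{L}_n(x)\,\V_n\quad\text{converges in }\Ho\big(\{\Re z>T(\lambda)\}\times\C,\,M_\lambda\big).
\end{equation}
For real $z=t>T(\lambda)$ and $x\geq0$, the transform of the sum at large $u$ is $e^{-\Phi(u)}G_x(e^{-mt}A(u))$. By \eqref{eq:lt}, the sum is $P_t(x,\cdot)$.

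Any $f$ with $|f|\leq Ce_\lambda$ is a bounded linear form on $M_\lambda$, so $P_zf(x)$ is holomorphic on $\{\Re z>T(\lambda)\}\times\C$. For $f\in B_b$ we take $\lambda=0$, and $T(0)=T_0$ by Lemma \ref{lem:a}. For $f\in\mathcal{D}_t$, part (3) allows us to modify $f$ on a null subset of $\Rp$, so we may assume that $|f|\leq Ce_{-\lambda}$ everywhere, with $\lambda$ as in \eqref{eq:Dt}. Then
\[
T(-\lambda)\leq T_0+\tfrac1m\ln\big(2-A(-\lambda)\big)<t .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:spec}}
Let $k\leq\Si$ be finite and $U=\{\Re z>T_0\}\times\C$. The family $e^{-mnz}\rho_k*a^{*n}$ has transform $\lambda^ke^{-\Phi(\lambda)}e^{-mn(z+F(\lambda))}$, so it solves \eqref{eq:volt} by the computation in Proposition \ref{prop:Q}. For $k=0$, Proposition \ref{prop:reg} shows that $\V_n$ has the stated form, its atom being $\widehat\V_n(\infty)=e^{-\Phib}$. The claims on $P_tf$ then follow from \eqref{eq:spec}.

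Since $r_1\leq r_0=1$, the series $\sum_ne^{-mnz}\mathcal{L}_n(x)\rho_k*a^{*n}$ converges in $\Ho(U,M_1)$. By the last claim of Proposition \ref{prop:reg}, the series of its densities converges in $\Ho(U,E^j)$ for every finite $j\leq\qb$. Integrating $k$ times in $y$ gives the claims on $p$. \qed

\section{An example}\label{sec:ex}

We justify the correction made in Remark \ref{rem:compare}. Let $\psi(u)=u^2+u$ and $\phi(u)=u$, which define a Cox--Ingersoll--Ross diffusion. Then
\[
A(\lambda)=\frac\lambda{1+\lambda},\qquad \Phi(\lambda)=\ln(1+\lambda),\qquad G_x(z)=\frac{e^{-xz/(1-z)}}{1-z},
\]
so that $m=R=R_0=1$ and $T_0=0$. Take $f(y)=e^{2y/3}$. Since $A(-2/3)=-2$, we have $f\in\mathcal{D}_t$ for $t>\ln4$. Formula \eqref{eq:lt} extends analytically to $\lambda>-1$ and gives
\[
P_tf(x)=\frac{3e^t}{e^t+2}\exp\Big(\frac{2x}{e^t+2}\Big).
\]
This function is unbounded in $x$. As a function of time it is singular at $\ln2+i\pi$, a point of the half-plane $\Re z>T_0$.

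\end{document}
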